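\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Opp}{\operatorname{Opp}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\pd}{\dim_{\mathrm P}}
\newcommand{\bd}{\dim_{\mathrm B}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}}
\numberwithin{equation}{section}

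\title{Box dimensions of cusped limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the box dimensions of limit sets of relatively Anosov groups and, more generally, of extended geometrically finite groups with virtually nilpotent cusps. We prove that the upper box dimension is at most the affinity exponent, in any semisimple Lie group and with no irreducibility assumption. For Zariski dense subgroups of $\SL_3(\R)$ we deduce that the box dimension of the projective limit set exists and equals its Hausdorff dimension. This is a higher rank version of the theorem of Stratmann and Urba\'nski on geometrically finite Kleinian groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cusped groups and their limit sets}

The limit set of a geometrically finite Kleinian group is a basic example of a fractal with parabolic points. Sullivan \cite{Sul} showed that its Hausdorff dimension is the Poincar\'e exponent of the group. Stratmann and Urba\'nski \cite{SU} showed that its box dimension exists and takes the same value, see also \cite{Bi}. The second theorem is not a formal consequence of the first. The parabolic points are countable and may be discarded when computing Hausdorff dimension, but box dimension is sensitive to the way the limit set accumulates on them. Indeed, the two dimensions can differ in variable negative curvature, see \cite{DPPS} and \cite[\S 1.6]{Cav}. Discrete subgroups of higher rank Lie groups present a further difficulty, since they act non-conformally on flag manifolds. This paper addresses the problem of carrying the Stratmann--Urba\'nski theorem over to that setting.

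Let $G\subset \SL_D(\R)$ be a connected semisimple Lie group without compact factors, closed under transposition. (Any connected semisimple group without compact factors takes this form after passing to its adjoint group.) Let $K=G\cap \mathrm{SO}(D)$. Fix a Cartan subspace $\fa$ consisting of symmetric matrices and a closed Weyl chamber $\fa^+$ with simple roots $\Delta$, and put $A^+=\exp\fa^+$. The \emph{Cartan projection} $\kappa:G\to\fa^+$ is defined by $g\in Ke^{\kappa(g)}K$. We refer to \cite{Kn} for the structure theory.

Each non-empty $\theta\subset\Delta$ determines a parabolic subgroup $P_\theta=L_\theta U_\theta$, whose Levi factor $L_\theta$ has simple roots $\Delta\setminus\theta$. We write $U_\theta^-$ for the opposite unipotent radical, $\fu_\theta^-$ for its Lie algebra, and $\F_\theta=G/P_\theta$ for the \emph{flag manifold}, with base point $o$.

Fix a non-empty $\Theta\subset\Delta$ which is \emph{symmetric}, meaning that $L_\Theta U_\Theta^-$ is the stabiliser of some $o^-\in\F_\Theta$. Two flags in $\F_\Theta$ are \emph{transverse} if they form a pair in the $G$-orbit of $(o,o^-)$. The flags transverse to $\eta$ form an open set, denoted by $\Opp(\eta)$. We consider finitely generated discrete subgroups $\Gamma<G$ such that:
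\begin{enumerate}
\item[A1] $\Gamma$ is non-elementary and hyperbolic relative to a finite, possibly empty, collection $\cP$ of infinite, finitely generated, virtually nilpotent subgroups. We write $\partial\Gamma$ for its Bowditch boundary \cite{Bow}.
\item[A2] there are a compact $\Gamma$-invariant set $\widehat\Lambda\subset\F_\Theta$ and a continuous equivariant surjection $\Pi:\widehat\Lambda\to\partial\Gamma$ such that flags with different images under $\Pi$ are transverse.
\item[A3] if $\gamma_n\in\Gamma$ and $\gamma_n^{\pm1}\to z_\pm\in\partial\Gamma$, then each $y\in\widehat\Lambda$ with $\Pi(y)\ne z_-$ has a neighbourhood $V$ in $\F_\Theta$ such that every neighbourhood of $\Pi^{-1}(z_+)$ contains $\gamma_nV$ for all large $n$.
\end{enumerate}
We call a group satisfying A1, A2 and A3 a \emph{cusped group}. Every point of $\partial\Gamma$ is either conical or parabolic, and we let $\widehat\Lambda_c$ be the preimage under $\Pi$ of the set of conical points. For non-empty $\theta\subset\Theta$, the \emph{limit set} $\Lambda_\theta$ is the closure of the image of $\widehat\Lambda_c$ under the natural projection $\F_\Theta\to\F_\theta$. Our results hold for every admissible choice of $\Pi$.

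The main examples are the \emph{relatively Anosov groups} \cite{KL,ZZ1}, whose peripheral subgroups are automatically virtually nilpotent. For these $\Pi$ is the inverse of the boundary map and $\Lambda_\theta$ is the usual limit set. They include geometrically finite groups in rank one, cusped Hitchin groups \cite{CZZ1} and the Pappus groups of Schwartz \cite{Sch,ZZ2}. More generally, A2 and A3 are part of Weisman's definition of an \emph{extended geometrically finite} group \cite{W1}. This brings in examples which are not relatively Anosov, such as projectively convex cocompact groups which are hyperbolic relative to higher rank abelian subgroups, see \cite{W2}.

\subsection{Dimensions and the affinity exponent}

Choose $X_\theta\in\fa^+$ such that the simple roots which are positive on $X_\theta$ are exactly those in $\theta$. The map $ko\mapsto kX_\theta k^{-1}$, for $k\in K$, embeds $\F_\theta$ smoothly in the Euclidean space of $D\times D$ matrices. We use the resulting distance, which is $K$-invariant and bi-Lipschitz equivalent to any Riemannian distance.

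For a bounded set $E$, let $N_r(E)$ be the least number of sets of diameter at most $r$ which cover $E$. The upper and lower box dimensions are
\[
\ubd E=\limsup_{r\to0}\frac{\log N_r(E)}{-\log r}\qquad\text{and}\qquad \lbd E=\liminf_{r\to0}\frac{\log N_r(E)}{-\log r},
\]
and we write $\bd E$ when they agree. The Hausdorff and packing dimensions are denoted by $\hd$ and $\pd$. For an integer $j\ge1$ we also use the \emph{Hausdorff content}
\[
\cH^j_\infty(E)=\inf\Big\{\sum_i(\operatorname{diam}E_i)^j: E\subset\bigcup_iE_i\Big\},
\]
where the infimum is over countable covers. We set $\cH^0_\infty(E)=1$ if $E\ne\emptyset$, and $\cH^0_\infty(\emptyset)=0$. Each $\cH^j_\infty$ is countably subadditive.

Let $d=\dim\F_\theta$. For $g\in G$, let $1\ge\alpha_1(g)\ge\dots\ge\alpha_d(g)>0$ be the eigenvalues of $\Ad(e^{\kappa(g)})$ on $\fu_\theta^-$. For example, if $G=\SL_{d+1}(\R)$ and $\F_\theta$ is projective space, then $\alpha_j=\sigma_{j+1}/\sigma_1$, where $\sigma_1\ge\dots\ge\sigma_{d+1}$ are the singular values. Following Falconer \cite{Fal}, put $\Phi^0(g)=1$ and
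\[
\Phi^s(g)=\alpha_1(g)\cdots\alpha_m(g)\,\alpha_{m+1}(g)^{s-m}\qquad(m<s\le m+1,\ \ m=0,\dots,d-1).
\]
The \emph{zeta function} and the \emph{affinity exponent} of $\Gamma$ on $\F_\theta$ are
\[
\zeta(s)=\sum_{\gamma\in\Gamma}\Phi^s(\gamma)\qquad\text{and}\qquad s_\theta(\Gamma)=\inf\{s\in(0,d]:\zeta(s)<\infty\},
\]
where $\inf\emptyset=d$. For Kleinian groups $s_\theta(\Gamma)$ is the Poincar\'e exponent.

\subsection{Notation}

The expressions $x\lesssim y$ and $y\gtrsim x$ both mean that $x\le Cy$ for a constant $C$, and $x\approx y$ means that $x\lesssim y\lesssim x$. Constants may always depend on $G$, $\Gamma$ and $\Pi$, and subscripts indicate further dependence. A subset of $G$ is \emph{bounded} if it is relatively compact.

\subsection{A first example}\label{example}

The difficulty caused by a cusp, and our way around it, are already visible on the line. The iterates of the parabolic map $x\mapsto x/(1+x)$ send $[1/2,1]$ to the intervals $I_n=[1/(n+2),1/(n+1)]$. Their lengths satisfy $\sum_n|I_n|^s<\infty$ for $s>1/2$. At any scale $r$, infinitely many of them are shorter than $r$, so these cannot be covered one at a time. However, their union $T$ is an interval, and therefore, for $s\le1$,
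\begin{equation}\label{toy}
N_r(T)\le1+\frac{|T|}{r}=1+\frac1r\sum_{|I_n|\le r}|I_n|\le1+r^{-s}\sum_n|I_n|^s.
\end{equation}
The lengths alone do not give such a bound. If we translate each $I_n$ so that it contains $1/\log(n+2)$, then covering the short intervals takes $\gtrsim 1/(r\log(1/r))$ sets of diameter $r$. What matters in \eqref{toy} is that $T$ has bounded complexity. In higher dimensions we will use an o-minimal structure to guarantee this.

\subsection{Results and organisation}

Informally, our results are as follows.

\begin{theorem*}
The upper box dimension of the limit set of a cusped group is at most the affinity exponent. If the group is Zariski dense in $\SL_3(\R)$, then the box dimension of its limit set in the projective plane exists, and both it and the Hausdorff dimension equal the affinity exponent.
\end{theorem*}

The precise statements are Theorems \ref{upperthm} and \ref{planethm}. We also obtain the box dimension for cusped Hitchin groups in every dimension, see Corollary \ref{hitchin}.

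The closest earlier results concern Anosov groups, which have no cusps. Pozzetti, Sambarino and Wienhard \cite{PSW} bounded the Hausdorff dimension of projective limit sets by the affinity exponent. Ledrappier and Lessa \cite{LL} proved the corresponding bound for upper box dimension, for Zariski dense Anosov subgroups of $\SL_D(\R)$. Li, Pan and Xu \cite{LPX} proved equality in $\SL_3(\R)$, using a variational principle obtained with Jiao \cite{JLPX}. In the presence of cusps, Canary, Zhang and Zimmer \cite{CZZ2} estimated Hausdorff dimension in terms of simple root exponents. Kim and Oh \cite{KO} and Reyes and Wang \cite{RW} studied the local behaviour of Patterson--Sullivan measures in visual metrics. We know of no earlier bound for box dimension by the affinity exponent for higher rank groups with cusps.

As in the work of Fraser and Jurga \cite{FJ} on parabolic carpets, the upper bound is reduced to the convergence of a zeta function, and the lower bound comes from finite hyperbolic subsystems. The new step is the treatment of the cusps. At each scale we enclose the part of the limit set which falls into a given cusp in a single definable set. We then bound the covering number of this set by its Hausdorff contents, using an inequality going back to Davenport and Vitushkin. The low dimensional contents are estimated with large shadows and the high dimensional contents with small shadows. No information about the growth or the shape of the cusp is needed. The lower bound relies on the dimension formula for stationary measures from \cite{LPX}.

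In \S\ref{prelim} we introduce shadows and describe limit points by chains of them. In \S\ref{definable} we prove two facts about definable sets, and in \S\ref{upper} we use these to prove Theorem \ref{upperthm}. In \S\ref{subsystems} we construct large hyperbolic subsystems in $\SL_3(\R)$, and in \S\ref{plane} we prove Theorem \ref{planethm}. Some remaining problems are collected in \S\ref{further}.

\section{Preliminaries}\label{prelim}

\subsection{Shadows}

Equip the Lie algebra of $G$ with the Euclidean norm on matrices. For all $g,h\in G$,
\begin{equation}\label{lip}
\|\kappa(gh)-\kappa(g)\|\le\|\kappa(h)\|\qquad\text{and}\qquad\|\kappa(hg)-\kappa(g)\|\le\|\kappa(h)\|,
\end{equation}
see \cite[Lemma 2.3]{Kas}. The sets $\Omega_R=\{\omega\in G:\|\kappa(\omega)\|\le R\}$ are compact, closed under inversion and bi-invariant under $K$. By \eqref{lip} we have $\Omega_R\Omega_{R'}\subset\Omega_{R+R'}$ and
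\begin{equation}\label{comparable}
\alpha_j(\omega g\omega')\approx_R\alpha_j(g)\qquad(g\in G,\ \ \omega,\omega'\in\Omega_R,\ \ 1\le j\le d).
\end{equation}
Let $B=P_\Delta$ be the minimal parabolic subgroup. For $a\in A^+$, the map $b\mapsto a^{-1}ba$ fixes $L_\Delta$ pointwise and does not expand any positive root space. Hence
\begin{equation}\label{conj}
\{a^{-1}ba: a\in A^+,\ b\in B\cap\Omega_R\}\ \text{ is bounded for each }R.
\end{equation}

The \emph{shadow} of $g\in G$ in $\F_\theta$ with parameter $R>0$ is
\[
S_R(g)=\{ko: k\in K,\ g\in kA^+\Omega_R\}.
\]
This is the usual shadow of a ball in the symmetric space $G/K$. We use the same notation in every flag manifold, since $\F_\Theta\to\F_\theta$ maps shadows onto shadows. If $g\in\Omega_R$, then $S_R(g)$ is the whole flag manifold.

\begin{lma}\label{stable}
For each $R$ there is $R'$ such that $\omega S_R(g)\subset S_{R'}(\omega g\omega')$ for all $g\in G$ and $\omega,\omega'\in\Omega_R$.
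\end{lma}

\begin{proof}
Suppose $g=ka\omega''$ with $k\in K$, $a\in A^+$ and $\omega''\in\Omega_R$. By the Iwasawa decomposition, $\omega k=k'b$ with $k'\in K$ and $b\in B\cap\Omega_R$. Then $\omega ko=k'o$ and $\omega g\omega'=k'a\,(a^{-1}ba)\,\omega''\omega'$, and we apply \eqref{conj}.
\end{proof}

The next lemma is a version of the ellipsoid estimates in \cite{PSW,LL}. We need it for arbitrary elements of $G$, with no gap between singular values.

\begin{lma}\label{content}
For all $g\in G$ and all integers $0\le j\le d$, the shadow in $\F_\theta$ satisfies
\[
\cH^j_\infty(S_R(g))\lesssim_R\Phi^j(g).
\]
\end{lma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Put $a=e^{\kappa(g)}$ and call $k\in K$ \emph{admissible} if $g=ka'\omega$ for some $a'\in A^+$ and $\omega\in\Omega_R$. In that case $a^{-1}a'\in\Omega_R$ by \eqref{lip}, so $a^{-1}k^{-1}g\in\Omega_{2R}$. Consequently
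\begin{equation}\label{pair}
a^{-1}(k')^{-1}ka\in\Omega_{4R}\qquad\text{for all admissible }k,k'.
\end{equation}

Multiplication $U_\Delta^-\times B\to G$ is a diffeomorphism onto an open neighbourhood of the identity. Cover $K$ by finitely many sets $K_i$, chosen independently of $g$, such that every $K_i^{-1}K_i$ lies in a fixed compact subset of this neighbourhood. In each $K_i$ which contains an admissible element, choose one and call it $k_i$.

Let $k\in K_i$ be admissible, and write $k_i^{-1}k=vb$ with $v\in U_\Delta^-$ and $b\in B$ in fixed compact sets. By \eqref{conj} and \eqref{pair}, the element
\[
w=a^{-1}va=(a^{-1}k_i^{-1}ka)(a^{-1}ba)^{-1}
\]
lies in a compact subset of $U_\Delta^-$ depending only on $R$. Since $U_\Delta^-=U_\theta^-\rtimes(U_\Delta^-\cap L_\theta)$, we have $wo=\exp(Y)o$ for some $Y\in\fu_\theta^-$ with $\|Y\|\le C$, where $C$ depends only on $R$. Thus
\[
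ko=k_iawo=k_i\exp(\Ad(a)Y)o.
\]

The set $\{\Ad(a)Y:\|Y\|\le C\}$ is an ellipsoid with semi-axes $C\alpha_1(g),\dots,C\alpha_d(g)$. It lies in the ball of radius $C$, on which the maps $Y\mapsto k_i\exp(Y)o$ are uniformly Lipschitz. It can be cut into $\lesssim_R\prod_{l\le j}(\alpha_l(g)/\alpha_j(g))$ pieces of diameter at most $\alpha_j(g)$. The images of these pieces under the finitely many maps above cover $S_R(g)$, and summing the $j$th powers of their diameters proves the lemma.
\end{proof}

We also need a criterion for a point to lie in a shadow.

\begin{lma}\label{criterion}
Let $g_n\in G$ and let $y_n\to y$ in $\F_\Theta$. Suppose there are a neighbourhood $V$ of $y$, a flag $\eta$ and a compact set $Q\subset\Opp(\eta)$ such that $g_nV\subset Q$ for all large $n$. Then there is $R$ such that $g_ny_n\in S_R(g_n)$ for all $n$.
\end{lma}

\begin{proof}
We may discard finitely many $n$. Recall that $Y\mapsto\exp(Y)o$ is a diffeomorphism from $\fu_\Theta^-$ to $\Opp(o^-)$, and that $u\mapsto uo^-$ is a diffeomorphism from $U_\Theta$ to $\Opp(o)$.

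By Lemma \ref{stable} we may replace $(g_n,y_n)$ by $(\omega_ng_n\omega_n',(\omega_n')^{-1}y_n)$ for bounded sequences $\omega_n,\omega_n'$. Using elements of $K$, we arrange that $\eta=o^-$, that $y_n=o$, and that $V$ is a fixed ball around $o$. Multiplying on the left by bounded elements of $U_\Theta^-$, and enlarging $Q$, we also arrange that $g_no=o$. Write $g_n=l_nu_n$ with $l_n\in L_\Theta$ and $u_n\in U_\Theta$.

We claim that $(u_n)$ is bounded. The flag $\eta_n=u_n^{-1}o^-=g_n^{-1}o^-$ is transverse to every point of $V$. Suppose $\eta_n\to\eta'$ along a subsequence, and write $\eta_n=k_n\eta'$ with $k_n\to1$ in $K$. For large $n$ we have $k_no\in V$, so $k_n\eta'$ is transverse to $k_no$, and hence $\eta'\in\Opp(o)$. Thus $(\eta_n)$ is relatively compact in $\Opp(o)$, which proves the claim.

It follows that the sets $u_nV$ contain a fixed neighbourhood of $o$, which every $l_n$ maps into $Q$. Since $l_n\exp(Y)o=\exp(\Ad(l_n)Y)o$, the linear maps $\Ad(l_n)$ have uniformly bounded norm on $\fu_\Theta^-$. By the Cartan decomposition of $L_\Theta$,
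\[
l_n=m_ne^{X_n}m_n',\qquad m_n,m_n'\in K\cap L_\Theta,\quad X_n\in\fa,
\]
where $\beta(X_n)\ge0$ for $\beta\in\Delta\setminus\Theta$. For $\beta\in\Theta$, the number $e^{-\beta(X_n)}$ is a singular value of $\Ad(l_n)$ on $\fu_\Theta^-$, so $\beta(X_n)$ is bounded below. As $\Delta$ is a basis of $\fa^*$, the points $X_n$ stay within a bounded distance of $\fa^+$. Therefore $g_n\in m_nA^+\Omega_R$ for some fixed $R$, and $g_no=o=m_no\in S_R(g_n)$.
\end{proof}

\subsection{Chains of shadows}

From now on $\Gamma$ is a cusped group. We use the following standard facts, see \cite{Bow}. The space $\partial\Gamma$ is compact and perfect, and every $\Gamma$-orbit in it is dense. Any sequence of distinct elements $\gamma_n\in\Gamma$ has a subsequence with $\gamma_n^{\pm1}\to z_\pm\in\partial\Gamma$. Along such a subsequence, $\gamma_nz\to z_+$ locally uniformly for $z\in\partial\Gamma\setminus\{z_-\}$.

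\begin{lma}\label{good}
Suppose that $\gamma_n^{\pm1}\to z_\pm$, and that $y_n\to y$ in $\widehat\Lambda$ with $\Pi(y)\ne z_-$. Then there is $R$ such that $\gamma_ny_n\in S_R(\gamma_n)$ for all $n$.
\end{lma}

\begin{proof}
Choose $\eta\in\widehat\Lambda$ with $\Pi(\eta)\ne z_+$. By A2, the compact set $\Pi^{-1}(z_+)$ has a compact neighbourhood $Q\subset\Opp(\eta)$. Now apply A3 and Lemma \ref{criterion}.
\end{proof}

\begin{prop}\label{chains}
There are a finite set $\Sigma\subset\Gamma$ and $R>0$ with the following property. For every $x\in\widehat\Lambda_c$ there is a sequence of distinct elements $1=\gamma_0,\gamma_1,\gamma_2,\dots$ of $\Gamma$ such that, for all $i\ge0$,
\[
x\in S_R(\gamma_i)\qquad\text{and}\qquad\gamma_i^{-1}\gamma_{i+1}\in\Sigma\cup\bigcup_{H\in\cP}H.
\]
\end{prop}

\begin{proof}
Let $\mathcal X$ be a Groves--Manning cusp space \cite{GM}. It is obtained from the Cayley graph of $\Gamma$, for a suitable finite symmetric generating set $\Sigma$, by attaching a combinatorial horoball to each coset $\gamma H$ with $H\in\cP$. It is a locally finite hyperbolic graph on which $\Gamma$ acts by isometries, and its boundary is $\partial\Gamma$. Each horoball has exactly one limit point, which is parabolic.

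Let $x\in\widehat\Lambda_c$ and take a geodesic ray in $\mathcal X$ from $1$ to $\Pi(x)$. As $\Pi(x)$ is not parabolic, the ray does not eventually remain in one horoball. It therefore visits infinitely many vertices of $\Gamma$, which we list in order as $\gamma_0,\gamma_1,\dots$. Between two consecutive visits the ray either crosses an edge of the Cayley graph or stays in one horoball. This gives the condition on $\gamma_i^{-1}\gamma_{i+1}$.

Suppose that no $R$ works for all $x$ and $i$. Then there are $x_n\in\widehat\Lambda_c$ and $g_n\in\Gamma$, with $g_n$ on a ray from $1$ to $\Pi(x_n)$, such that $x_n\notin S_n(g_n)$. In particular $g_n\notin\Omega_n$. After passing to a subsequence, $g_n^{\pm1}\to z_\pm$ and $y_n=g_n^{-1}x_n\to y\in\widehat\Lambda$. The translated rays run from $g_n^{-1}$ to $\Pi(y_n)$ through the vertex $1$. A subsequence of them converges to a bi-infinite geodesic from $z_-$ to $\Pi(y)$, so $\Pi(y)\ne z_-$. This contradicts Lemma \ref{good}.
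\end{proof}

\section{Covering definable sets}\label{definable}

\subsection{Covering numbers and Hausdorff content}

The \emph{definable} sets form the smallest family of subsets of Euclidean spaces which contains the semialgebraic sets and the graph of the real exponential function, and is closed under finite unions, complements, products and coordinate projections. In particular, any set described from definable sets by finitely many quantifiers is definable. Wilkie \cite{Wil} proved that this family is o-minimal. We need two consequences, see \cite[Chapter 3]{vdD}. First, definable sets are Borel. Secondly, they satisfy \emph{uniform finiteness}: if $E\subset\R^p\times\R$ is definable, then there is $M$ such that every fibre $\{x\in\R:(t,x)\in E\}$ is a union of at most $M$ intervals, possibly degenerate.

The following lemma generalises the first inequality in \eqref{toy}. It is a form of Vitushkin's bound for metric entropy, see \cite{YC}. The proof by coordinate projections follows Davenport \cite{Dav}, whose method was applied to definable families in \cite{BW}.

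\begin{lma}\label{vitushkin}
Let $E\subset\R^p\times\R^q$ be definable, and suppose that each fibre $E_t=\{x:(t,x)\in E\}$ is bounded. Then, for all $t\in\R^p$ and $r>0$,
\[
N_r(E_t)\lesssim_E\sum_{j=0}^qr^{-j}\,\cH^j_\infty(E_t).
\]
\end{lma}

\begin{proof}
We may assume $E_t\ne\emptyset$. Let $I_0=\{1,\dots,q\}$, and for $I\subset I_0$ let $\pi_I:\R^q\to\R^I$ be the coordinate projection. For $J\subset I$, let $v(I,J)$ be the Lebesgue measure in $\R^I$ of
\[
E(I,J)=\pi_I(E_t)+\sum_{i\in J}[-r,r]e_i,
\]
with $v(\emptyset,\emptyset)=1$. The sets $E(I,J)$ are fibres over $(t,r)$ of finitely many definable sets. By uniform finiteness there is $M$, independent of $t$ and $r$, such that each of them meets each line parallel to a coordinate axis in at most $M$ intervals. Thickening such an intersection by $r$ increases its length by at most $2Mr$. Hence, by Fubini's theorem,
\[
v(I,J\cup\{i\})\le v(I,J)+2Mr\,v(I\setminus\{i\},J)\qquad(i\in I\setminus J).
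\]
Applying this for $i=q,q-1,\dots,1$ in turn gives
\[
v(I_0,I_0)\le\sum_{I\subset I_0}(2Mr)^{q-\#I}\,v(I,\emptyset).
\]
A set of diameter $\rho$ projects into a cube of side $\rho$, so $v(I,\emptyset)\le\cH^{\#I}_\infty(E_t)$. Finally, every cube of the $r$-mesh which meets $E_t$ lies in $E(I_0,I_0)$, so $N_r(E_t)\lesssim_q r^{-q}v(I_0,I_0)$.
\end{proof}

\subsection{Definable hulls of cusps}

Compact matrix groups are real algebraic sets, and $\fa$ is simultaneously diagonalisable over $\R$. It follows that $K$, $A^+$, $G=KA^+K$, $\Omega_R$ and $\F_\theta$ are definable. So are the graphs of $\kappa$ and $\alpha_j$, and the set $\{(g,x):x\in S_R(g)\}$. An infinite discrete group is not definable, but a cusp group can be thickened to a definable set.

\begin{lma}\label{hull}
Let $H<G$ be discrete and virtually nilpotent. Then there are a definable set $\widetilde H\subset G$ and $R>0$ such that $H\subset\widetilde H\subset H\Omega_R$.
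\end{lma}

\begin{proof}
Choose a nilpotent subgroup $H_0$ of finite index in $H$ whose Zariski closure is Zariski connected. This closure is a connected nilpotent algebraic group, and so it is the direct product of a torus and a unipotent group, both defined over $\R$, see \cite[Theorem 10.6]{Bor}. Its group of real points therefore has the form
\[
\mathsf T_c\times\mathsf T_h\times\mathsf U,
\]
where $\mathsf T_c$ is compact, $\mathsf T_h$ is connected and conjugate to a group of positive diagonal matrices, and $\mathsf U$ is connected and unipotent.

The Lie group $\mathsf N=\mathsf T_h\times\mathsf U$ is simply connected and nilpotent. The projection of $H_0$ to $\mathsf N$ is discrete because $\mathsf T_c$ is compact. By Malcev's theory \cite[Chapter II]{Rag}, it is a cocompact subgroup of a closed connected subgroup $\mathsf N'=\exp\mathfrak n'$ of $\mathsf N$. Hence $H_0$ is a cocompact subgroup of $\mathsf T_c\mathsf N'$.

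The exponential map of $\mathsf N$ has a definable graph. Indeed, it is given by $(X,Y)\mapsto e^Xe^Y$, where the matrices $X$ are simultaneously diagonalisable over $\R$ and $e^Y$ is a polynomial in $Y$. As $\mathfrak n'$ is a linear subspace, $\mathsf T_c\mathsf N'$ is definable. Write $H=h_1H_0\cup\dots\cup h_pH_0$ and take $\widetilde H=G\cap\bigcup_ih_i\mathsf T_c\mathsf N'$.
\end{proof}

\section{Upper box dimension of cusped limit sets}\label{upper}

We can now state the main result.

\begin{thm}\label{upperthm}
Let $\Gamma<G$ be a cusped group and let $\theta\subset\Theta$ be non-empty. There is a constant $C$ such that
\begin{equation}\label{main}
N_r(\Lambda_\theta)\le C\,\zeta(s)\,r^{-s}
\end{equation}
for all $0<s\le d$ and $0<r<1$. Consequently
\[
\ubd\Lambda_\theta\le s_\theta(\Gamma).
\]
In particular, this holds for every non-elementary relatively Anosov group.
\end{thm}

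\subsection{Proof of Theorem \ref{upperthm}: the cover}

Fix $s$ with $\zeta(s)<\infty$, fix $0<r<1$, and let $m$ be the integer with $m<s\le m+1$. The constants below do not depend on $s$ or $r$. Since the $\alpha_j(g)$ decrease with $j$, the definition of $\Phi^s$ gives
\begin{equation}\label{concave}
\Phi^j(g)\le\alpha_{m+1}(g)^{j-s}\,\Phi^s(g)\qquad(g\in G,\ \ j=0,1,\dots,d).
\end{equation}
Taking $j=0$ shows that $\sum_{\gamma\in\Gamma}\alpha_{m+1}(\gamma)^s<\infty$. In particular, $\alpha_{m+1}$ tends to $0$ along any sequence of distinct elements of $\Gamma$.

Let $\Sigma$ and $R$ be as in Proposition \ref{chains}. Let $\mathcal Z$ be the finite collection consisting of the groups $H\in\cP$ and the sets $\{1,\tau\}$ with $\tau\in\Sigma$. After increasing $R$, we can choose for each $Z\in\mathcal Z$ a definable set $\widetilde Z$ with
\begin{equation}\label{sandwich}
Z\subset\widetilde Z\subset Z\Omega_R.
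\end{equation}
For $Z\in\cP$ this is Lemma \ref{hull}, and otherwise we take $\widetilde Z=Z$.

A \emph{block} is a subset of $\Gamma$ of the form $\mathcal B=\gamma Z$, where $\gamma\in\Gamma$ and $Z\in\mathcal Z$. Each element of $\Gamma$ belongs to at most $\#\cP+2\#\Sigma$ blocks. For each block we fix one such expression and define subsets of $\F_\theta$ by
\[
T^+(\mathcal B)=\bigcup_{\substack{h\in\gamma\widetilde Z\\ \alpha_{m+1}(h)>r}}S_R(h),\qquad
T^-(\mathcal B)=\bigcup_{\substack{h\in\gamma\widetilde Z\\ \alpha_{m+1}(h)\le r}}S_R(h),\qquad
T(\mathcal B)=T^+(\mathcal B)\cap T^-(\mathcal B).
\]

\begin{lma}\label{covers}
The sets $T(\mathcal B)$ cover the image of $\widehat\Lambda_c$ in $\F_\theta$.
\end{lma}

\begin{proof}
Let $x\in\widehat\Lambda_c$ and let $(\gamma_i)$ be given by Proposition \ref{chains}. Since $\alpha_{m+1}(\gamma_0)=1$ and $\alpha_{m+1}(\gamma_i)\to0$, there is $i$ with $\alpha_{m+1}(\gamma_i)>r\ge\alpha_{m+1}(\gamma_{i+1})$. The elements $\gamma_i$ and $\gamma_{i+1}$ belong to a common block $\mathcal B$, and the image of $x$ lies in $S_R(\gamma_i)\cap S_R(\gamma_{i+1})\subset T(\mathcal B)$.
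\end{proof}

\subsection{Proof of Theorem \ref{upperthm}: the cost of a block}

The key estimate is the following.

\begin{lma}\label{cost}
Uniformly over all blocks $\mathcal B$,
\[
N_r(T(\mathcal B))\lesssim r^{-s}\sum_{g\in\mathcal B}\Phi^s(g).
\]
\end{lma}

\begin{proof}
The formula defining $T(\gamma Z)$ makes sense for every $(\gamma,r)\in G\times(0,1)$. For fixed $Z$ and $m$, it exhibits $T(\gamma Z)$ as the fibre over $(\gamma,r)$ of a single definable set. There are only finitely many choices of $Z$ and $m$. Moreover $\cH^j_\infty(\F_\theta)=0$ for $j>d$. Lemma \ref{vitushkin} therefore gives
\begin{equation}\label{reduce}
N_r(T(\mathcal B))\lesssim\sum_{j=0}^mr^{-j}\,\cH^j_\infty(T^+(\mathcal B))+\sum_{j=m+1}^dr^{-j}\,\cH^j_\infty(T^-(\mathcal B)),
\end{equation}
with a constant independent of $\mathcal B$.

By \eqref{sandwich}, each $h\in\gamma\widetilde Z$ can be written as $g\omega$ with $g\in\mathcal B$ and $\omega\in\Omega_R$. Then $S_R(h)\subset S_{2R}(g)$ by the definition of a shadow, and $\alpha_{m+1}(h)\approx\alpha_{m+1}(g)$ by \eqref{comparable}. So there is a constant $C_0\ge1$ such that
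\[
T^+(\mathcal B)\subset\bigcup_{\substack{g\in\mathcal B\\ \alpha_{m+1}(g)\ge r/C_0}}S_{2R}(g)\qquad\text{and}\qquad
T^-(\mathcal B)\subset\bigcup_{\substack{g\in\mathcal B\\ \alpha_{m+1}(g)\le C_0r}}S_{2R}(g).
\]

If $j\le m$, then $j-s<0$. By Lemma \ref{content} and \eqref{concave},
\[
\cH^j_\infty(T^+(\mathcal B))\lesssim\sum_{\substack{g\in\mathcal B\\ \alpha_{m+1}(g)\ge r/C_0}}\alpha_{m+1}(g)^{j-s}\,\Phi^s(g)\lesssim r^{j-s}\sum_{g\in\mathcal B}\Phi^s(g).
\]
If $j\ge m+1$, then $j-s\ge0$, and in the same way
\[
\cH^j_\infty(T^-(\mathcal B))\lesssim\sum_{\substack{g\in\mathcal B\\ \alpha_{m+1}(g)\le C_0r}}\alpha_{m+1}(g)^{j-s}\,\Phi^s(g)\lesssim r^{j-s}\sum_{g\in\mathcal B}\Phi^s(g).
\]
Substituting these bounds into \eqref{reduce} proves the lemma.
\end{proof}

A set and its closure have the same covering numbers. Hence, by Lemmas \ref{covers} and \ref{cost},
\[
N_r(\Lambda_\theta)\le\sum_{\mathcal B}N_r(T(\mathcal B))\lesssim r^{-s}\sum_{\mathcal B}\sum_{g\in\mathcal B}\Phi^s(g)\le(\#\cP+2\#\Sigma)\,\zeta(s)\,r^{-s}.
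\]
This is \eqref{main}. It gives $\ubd\Lambda_\theta\le s$ whenever $\zeta(s)<\infty$. Since $\ubd\Lambda_\theta\le d$ in any case, Theorem \ref{upperthm} is proved. \qed

\subsection{Cusped Hitchin groups}

For $\beta\in\Delta$, let $\delta_\beta(\Gamma)$ be the critical exponent of the series $\sum_{\gamma\in\Gamma}e^{-s\beta(\kappa(\gamma))}$. Let $\Gamma_0$ be a non-elementary finitely generated Fuchsian group. A representation $\Gamma_0\to\mathrm{PSL}_N(\R)$ is \emph{Hitchin} if there is a continuous equivariant positive map from the limit set of $\Gamma_0$ to the manifold of full flags.

\begin{cor}\label{hitchin}
For every cusped group, $\ubd\Lambda_\theta\le\max_{\beta\in\theta}\delta_\beta(\Gamma)$. If $\Gamma$ is the image of a Hitchin representation of $\Gamma_0$, then, for every simple root $\beta$,
\[
\bd\Lambda_{\{\beta\}}=\hd\Lambda_{\{\beta\}}=\delta_\beta(\Gamma).
\]
\end{cor}

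\begin{proof}
We have $\Phi^s(g)\le\alpha_1(g)^s\le\sum_{\beta\in\theta}e^{-s\beta(\kappa(g))}$, so the first claim follows from Theorem \ref{upperthm}. In the Hitchin case, $\Gamma$ is relatively Anosov with $\Theta=\Delta$ by \cite{CZZ1}. By \cite{CZZ2}, the conical part of $\Lambda_{\{\beta\}}$ has Hausdorff dimension $\delta_\beta(\Gamma)$, which supplies the lower bound.
\end{proof}

\section{Hyperbolic subsystems in $\SL_3(\R)$}\label{subsystems}

In this section and the next, $\Gamma$ is a Zariski dense cusped subgroup of $\SL_3(\R)$. Here $\Theta=\Delta$, so $\widehat\Lambda$ consists of full flags. We take $\F_\theta=\mathbb P(\R^3)$, so that $\alpha_1=\sigma_2/\sigma_1$ and $\alpha_2=\sigma_3/\sigma_1$, and we write $s_0=s_\theta(\Gamma)$. Note that $\log\alpha_1$ and $\log\alpha_2$ are linear functions of $\kappa$.

We show that $s_0$ is detected by finite subsystems with disjoint first level pieces. Approximation of critical exponents by free subsemigroups is well known in related settings, see \cite{BJ,JLPX,LL,Sk}. We give a full proof because A1--A3 do not force $\alpha_1$ to tend to $0$ along a cusp.

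\subsection{A semigroup with bounded distortion}

Fix disjoint compact sets $V^+,V^-\subset\partial\Gamma$ with non-empty interiors, and a compact neighbourhood $V'$ of $V^+$ which is disjoint from $V^-$. Let
\[
\cS=\{g\in\Gamma: g(\partial\Gamma\setminus V^-)\subset V^+\}.
\]
This is a semigroup, and $gV^+\subset V^+$ for $g\in\cS$. We also have $g^{-1}(\partial\Gamma\setminus V^+)\subset V^-$ for $g\in\cS$, and therefore
\begin{equation}\label{repel}
g_n\in\cS\ \text{ and }\ g_n^{\pm1}\to z_\pm\quad\Longrightarrow\quad z_-\in V^-.
\end{equation}
We say that $W\subset\cS$ is \emph{separated} if the sets $gV^+$, for $g\in W$, are pairwise disjoint.

\begin{lma}\label{semigroup}
The semigroup $\cS$ has the following properties.
\begin{enumerate}
\item[(i)] There is a finite set $F\subset\Gamma$ with $\Gamma=F\cS F$.
\item[(ii)] There are $\ta,\tb\in\cS$ such that $\ta V^+\cap\tb V^+=\emptyset$. The sets $\ta^i\tb V^+$, for $i\ge0$, are then pairwise disjoint.
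\item[(iii)] Some finite subset of $\cS$ generates a Zariski dense subgroup of $\SL_3(\R)$.
\end{enumerate}
\end{lma}

\begin{proof}
Since all orbits in $\partial\Gamma$ are dense, compactness gives a finite symmetric set $F\subset\Gamma$ such that $Fz$ meets the interiors of both $V^+$ and $V^-$ for every $z\in\partial\Gamma$. Suppose $\gamma_n^{\pm1}\to z_\pm$, and let $f,f'\in\Gamma$ be such that $fz_+$ is interior to $V^+$ and $(f')^{-1}z_-$ is interior to $V^-$. Then
\begin{equation}\label{shrink}
f\gamma_nf'\to fz_+\quad\text{uniformly on }\partial\Gamma\setminus V^-,
\end{equation}
so $f\gamma_nf'\in\cS$ for large $n$. We can always take $f,f'\in F$, so $\Gamma\setminus F\cS F$ contains no infinite sequence of distinct elements. Enlarging $F$ gives (i).

Using \eqref{shrink} with two choices of $f$ for which the points $fz_+$ differ, we obtain $\ta$ and $\tb$. If $i'>i$, then $\ta^{i'}\tb V^+\subset\ta^i\ta V^+$, which is disjoint from $\ta^i\tb V^+$. This proves (ii), and shows that $\ta$ has infinite order.

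Since $\SL_3$ is an irreducible variety, (i) implies that $\cS$ is Zariski dense. Choose a finite subset of $\cS$ for which the Zariski closure of the generated group has the largest possible dimension. This dimension is positive by (ii). The identity component of the closure does not change when another element of $\cS$ is added. It is therefore normalised by $\cS$, and hence by $\SL_3$. As the Lie algebra of $\SL_3$ is simple, (iii) follows.
\end{proof}

For $g\in G$ and a full flag $y=ko$, with $k\in K$, the \emph{Iwasawa cocycle} $c(g,y)\in\fa$ is defined by $gk\in Ke^{c(g,y)}U_\Delta$. It is continuous and satisfies $c(gh,y)=c(g,hy)+c(h,y)$. Suppose that $gy\in S_R(g)$, and write $g=ka\omega$ with $a\in A^+$, $\omega\in\Omega_R$ and $gy=ko$. Then $\omega y=o$, so $c(g,y)=\log a+c(\omega,y)$. By \eqref{lip} we conclude that
\begin{equation}\label{iwasawa}
gy\in S_R(g)\quad\Longrightarrow\quad\|c(g,y)-\kappa(g)\|\lesssim_R1.
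\end{equation}

\begin{lma}\label{distortion}
There is $C_1$ such that $\|c(g,y)-\kappa(g)\|\le C_1$ for all $g\in\cS$ and $y\in\Pi^{-1}(V')$. Moreover, for all $g_1,\dots,g_n\in\cS$,
\begin{equation}\label{additive}
\Big\|\kappa(g_1\cdots g_n)-\sum_{i=1}^n\kappa(g_i)\Big\|\le C_1(n+1).
\end{equation}
\end{lma}

\begin{proof}
If the first claim fails, there are distinct $g_n\in\cS$ and points $y_n\in\Pi^{-1}(V')$ with $\|c(g_n,y_n)-\kappa(g_n)\|\to\infty$. We may assume that $g_n^{\pm1}\to z_\pm$ and $y_n\to y$. By \eqref{repel} we have $\Pi(y)\ne z_-$, so Lemma \ref{good} and \eqref{iwasawa} give a contradiction.

For \eqref{additive}, take $y\in\Pi^{-1}(V^+)$. Every flag $g_{i+1}\cdots g_ny$ lies in $\Pi^{-1}(V^+)$, so the first claim applies to each of the $n+1$ terms in the identity
\[
c(g_1\cdots g_n,y)=\sum_{i=1}^nc(g_i,g_{i+1}\cdots g_ny).\qedhere
\]
\end{proof}

\subsection{Large separated subsystems}

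We say that $\alpha_j$ \emph{vanishes at infinity} if $\alpha_j(\gamma_n)\to0$ for every sequence of distinct elements of $\Gamma$. Since $\Gamma$ is discrete, this always holds for $\alpha_2$.

\begin{lma}\label{overlap}
Suppose that $\alpha_j$ vanishes at infinity. Then there is a finite set $F'\subset\Gamma$ such that $g^{-1}h\in F'$ whenever $g,h\in\cS$ satisfy
\[
gV^+\cap hV^+\ne\emptyset\qquad\text{and}\qquad 1/2\le\alpha_j(h)/\alpha_j(g)\le2.
\]
\end{lma}

\begin{proof}
Otherwise there are such pairs $g_n,h_n$ for which the elements $f_n=g_n^{-1}h_n$ are distinct and $f_n^{\pm1}\to z_\pm$. Each set $f_nV^+$ meets $V^+$. If $z_-\notin V^+$, then these sets converge to $z_+$, so $z_+\in V^+$. Thus at least one of $z_\pm$ lies in $V^+$. Exchanging $g_n$ and $h_n$ if necessary, we may assume that $z_+\in V^+$.

Choose $y\in\widehat\Lambda$ with $\Pi(y)\in V^+\setminus\{z_-\}$. For large $n$ we have $\Pi(f_ny)\in V'$. Consider the identity
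\[
c(h_n,y)=c(g_n,f_ny)+c(f_n,y).
\]
We apply Lemma \ref{distortion} to the first two terms, and Lemma \ref{good} with \eqref{iwasawa} to the third. It follows that $\kappa(h_n)-\kappa(g_n)-\kappa(f_n)$ is bounded. Hence $\alpha_j(h_n)/\alpha_j(g_n)\approx\alpha_j(f_n)\to0$, a contradiction.
\end{proof}

For $W\subset\Gamma$, write $\zeta_W(s)=\sum_{g\in W}\Phi^s(g)$.

\begin{prop}\label{large}
Let $0<s<s_0$. There are finite separated sets $W\subset\cS$, each generating a Zariski dense subgroup, for which $\zeta_W(s)$ is arbitrarily large.
\end{prop}

\begin{proof}
We first find such sets without requiring Zariski density. Let $j=\lceil s_0\rceil\in\{1,2\}$. As $\Phi^s$ is non-increasing in $s$, we may assume $s>j-1$. Choose $t\in(s,s_0)$, so that $\Phi^t=\alpha_j^{t-s}\Phi^s$. By Lemma \ref{semigroup}(i) and \eqref{comparable} we have $\zeta_{\cS}(t)=\infty$.

\medskip
\noindent\emph{Case 1: $\alpha_j$ vanishes at infinity.} The sets $\cS_n=\{g\in\cS:2^{-n-1}<\alpha_j(g)\le2^{-n}\}$ are finite, and
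\[
\infty=\zeta_{\cS}(t)\le\sum_{n\ge0}2^{-n(t-s)}\zeta_{\cS_n}(s).
\]
So the numbers $\zeta_{\cS_n}(s)$ are unbounded. By Lemma \ref{overlap}, for each $g\in\cS_n$ there are at most $\#F'$ elements $h\in\cS_n$ with $gV^+\cap hV^+\ne\emptyset$. A greedy colouring splits $\cS_n$ into at most $\#F'+1$ separated sets, and one of these satisfies $\zeta_W(s)\ge\zeta_{\cS_n}(s)/(\#F'+1)$.

\medskip
\noindent\emph{Case 2: $\alpha_j$ does not vanish at infinity.} Then $j=1$ and $\Phi^s=\alpha_1^s$. By Lemma \ref{semigroup}(i) and \eqref{comparable}, there are distinct $g_n\in\cS$ with $\alpha_1(g_n)\gtrsim1$, and we may assume $g_n^{\pm1}\to z_\pm$. By \eqref{repel}, the sets $g_nV^+$ converge to $z_+$. At least one of the disjoint sets $g_n\ta V^+$ and $g_n\tb V^+$ omits $z_+$. Let $h_n$ be the corresponding element $g_n\ta$ or $g_n\tb$. The compact sets $h_nV^+$ omit $z_+$ and converge to it, so a subsequence of them is pairwise disjoint. Since $\Phi^s(h_n)\gtrsim1$, long initial segments of this subsequence give the required sets.

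\medskip
It remains to arrange Zariski density. Let $g_1,\dots,g_p\in\cS$ be as in Lemma \ref{semigroup}(iii). Given a finite separated set $W$, put
\[
W'=\tb W\cup\{\ta^i\tb g_i:1\le i\le p\}\cup\{\ta^{p+1}\tb,\ \ta^{p+2}\tb\}.
\]
This set is separated by Lemma \ref{semigroup}(ii). The group it generates contains $\ta=(\ta^{p+2}\tb)(\ta^{p+1}\tb)^{-1}$, hence $\tb$, and hence every $g_i$. Finally, \eqref{comparable} gives $\zeta_{W'}(s)\gtrsim\zeta_W(s)$, with a constant independent of $W$.
\end{proof}

\section{Dimensions of cusped limit sets in the projective plane}\label{plane}

Our second theorem is the analogue for $\SL_3(\R)$ of the theorem of Stratmann and Urba\'nski.

\begin{thm}\label{planethm}
Let $\Gamma<\SL_3(\R)$ be a Zariski dense cusped group, with limit set $\Lambda\subset\mathbb P(\R^3)$ and affinity exponent $s_0$. Then the box dimension of $\Lambda$ exists and
\[
\bd\Lambda=\pd\Lambda=\hd\Lambda=s_0.
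\]
In particular, this holds for every Zariski dense relatively Anosov subgroup of $\SL_3(\R)$.
\end{thm}

Both $\lbd\Lambda$ and $\pd\Lambda$ lie between $\hd\Lambda$ and $\ubd\Lambda$, and $\ubd\Lambda\le s_0$ by Theorem \ref{upperthm}. It therefore remains to show that $\hd\Lambda\ge s_0$.

\subsection{Dimensions of stationary measures}

Let $W\subset\SL_3(\R)$ be a finite set generating a Zariski dense subgroup, and let $(p_g)_{g\in W}$ be a positive probability vector. There is a unique probability measure $\mu$ on $\mathbb P(\R^3)$ satisfying $\mu=\sum_gp_g\,g_*\mu$. Its \emph{Furstenberg entropy} and \emph{Lyapunov exponents} are
\[
h=\sum_{g\in W}p_g\int\log\frac{dg_*\mu}{d\mu}\,dg_*\mu\qquad\text{and}\qquad
\chi_j=-\lim_{n\to\infty}\frac1n\,\mathbb E\log\alpha_j(g_1\cdots g_n)\quad(j=1,2),
\]
where the $g_i$ are independent with law $(p_g)$. These exponents satisfy $0<\chi_1<\chi_2$. We use the following theorem of Li, Pan and Xu. They assume exponential separation, which, as they note, follows from discreteness.

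\begin{thm}[\cite{LPX}]\label{lpx}
If the group generated by $W$ is discrete and Zariski dense, then
\[
\inf\{\hd E:\mu(E)=1\}=\begin{cases}h/\chi_1&\text{if }h\le\chi_1,\\ 1+(h-\chi_1)/\chi_2&\text{otherwise.}\end{cases}
\]
\end{thm}

\subsection{Proof of lower bound in Theorem \ref{planethm}}

Fix $0<s<s_0$, let $W$ be as in Proposition \ref{large}, and put $p_g=\Phi^s(g)/\zeta_W(s)$. Let $Y\subset\mathbb P(\R^3)$ be the image of $\Pi^{-1}(V^+)$. Both $\Lambda$ and $Y$ are non-empty compact sets which are mapped into themselves by every $g\in W$. Each therefore carries a stationary measure, and uniqueness gives $\mu(\Lambda)=\mu(Y)=1$.

Transverse flags project to different points of $\mathbb P(\R^3)$. Since $W$ is separated, A2 shows that the sets $gY$, for $g\in W$, are pairwise disjoint. Hence $\mu$ agrees with $p_g\,g_*\mu$ on $gY$, and so
\[
h=-\sum_{g\in W}p_g\log p_g=\log\zeta_W(s)-\sum_{g\in W}p_g\log\Phi^s(g).
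\]
By \eqref{additive} there is a constant $C_2$, independent of $W$, such that
\[
\Big|\chi_j+\sum_{g\in W}p_g\log\alpha_j(g)\Big|\le C_2\qquad(j=1,2).
\]
Since $\Phi^s=\alpha_1^{\min\{s,1\}}\alpha_2^{\max\{s-1,0\}}$, we obtain
\[
h\ge\log\zeta_W(s)-2C_2+\min\{s,1\}\,\chi_1+\max\{s-1,0\}\,\chi_2.
\]
By Proposition \ref{large} we can choose $W$ with $\log\zeta_W(s)\ge2C_2$. Theorem \ref{lpx} then gives $\hd\Lambda\ge s$. Letting $s\to s_0$ completes the proof. \qed

\section{Further directions and questions}\label{further}

\subsection{More general cusps}

Virtual nilpotence entered the proofs only through Lemma \ref{hull}. Theorems \ref{upperthm} and \ref{planethm} therefore remain true whenever each peripheral subgroup is finitely generated and cocompact in a definable subgroup of $G$. For example, the peripheral subgroups may be uniform lattices in algebraic subgroups. We do not know the correct statement for arbitrary peripheral subgroups. One would expect the box dimensions of their own limit sets to appear in it.

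\subsection{Lower bounds in higher dimensions}

Theorem \ref{upperthm} holds in all semisimple groups, but we have proved a matching lower bound only in the settings of Corollary \ref{hitchin} and Theorem \ref{planethm}. Some further hypothesis is necessary, since the inequality can be strict for reducible Anosov groups \cite{LPX}. Extending the argument of \S\ref{plane} would require a version of Theorem \ref{lpx} for other flag manifolds. For affine iterated function systems with Zariski dense linear parts, such a formula has been proved in all dimensions by Li, Pan and Zhang \cite{LPZ}.

\subsection{Finer covering estimates}

The constant in \eqref{main} does not depend on $s$. So if $s_\theta(\Gamma)<d$ and $\zeta(s)\lesssim(s-s_\theta(\Gamma))^{-1}$ for $s>s_\theta(\Gamma)$, then optimising over $s$ gives $N_r(\Lambda_\theta)\lesssim r^{-s_\theta(\Gamma)}\log(1/r)$ for small $r$. For which cusped groups can the logarithm be removed? It is also natural to ask for a local form of Lemma \ref{cost}, which would give information about the Assouad spectrum of $\Lambda_\theta$. There we expect the geometry of the individual cusps to matter.

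\begin{thebibliography}{99}

\bibitem{BW} F. Barroero and M. Widmer, \emph{Counting lattice points and o-minimal structures}, Int. Math. Res. Not. (2014), 4932--4957.

\bibitem{Bi} C. J. Bishop, \emph{Minkowski dimension and the Poincar\'e exponent}, Michigan Math. J. \textbf{43} (1996), 231--246.

\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Bow} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{CZZ1} R. Canary, T. Zhang and A. Zimmer, \emph{Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups}, Adv. Math. \textbf{404} (2022), 108439.

\bibitem{CZZ2} R. Canary, T. Zhang and A. Zimmer, \emph{Entropy rigidity for cusped Hitchin representations}, arXiv:2201.04859.

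\bibitem{Cav} N. Cavallucci, \emph{Entropies of non positively curved metric spaces}, arXiv:2102.07502.

\bibitem{DPPS} F. Dal'bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, \emph{On the growth of nonuniform lattices in pinched negatively curved manifolds}, J. Reine Angew. Math. \textbf{627} (2009), 31--52.

\bibitem{Dav} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Fal} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{FJ} J. M. Fraser and N. Jurga, \emph{Parabolic carpets}, arXiv:2202.02066.

\bibitem{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

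\bibitem{JLPX} Y. Jiao, J. Li, W. Pan and D. Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.

\bibitem{KL} M. Kapovich and B. Leeb, \emph{Relativizing characterizations of Anosov subgroups, I}, arXiv:1807.00160.

\bibitem{Kas} F. Kassel, \emph{Proper actions on corank-one reductive homogeneous spaces}, J. Lie Theory \textbf{18} (2008), 961--978.

\bibitem{KO} D. M. Kim and H. Oh, \emph{Global shadow estimates and Hausdorff measure criteria in higher rank}, arXiv:2606.19779.

\bibitem{Kn} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{LL} F. Ledrappier and P. Lessa, \emph{Dimension gap and variational principle for Anosov representations}, arXiv:2310.13465.

\bibitem{LPX} J. Li, W. Pan and D. Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: the theory and applications}, arXiv:2311.10265.

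\bibitem{LPZ} J. Li, W. Pan and Z. Zhang, \emph{Dimension of affine iterated function systems on $\R^d$}, arXiv:2610.15485.

\bibitem{PSW} B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. \textbf{27} (2023), 3303--3360.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{RW} E. Reyes and T. Wang, \emph{Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups}, arXiv:2607.13730.

\bibitem{Sch} R. Schwartz, \emph{Pappus's theorem and the modular group}, Publ. Math. IH\'ES \textbf{78} (1993), 187--206.

\bibitem{Sk} A. Skenderi, \emph{Free semigroups of large critical exponent}, arXiv:2502.02003.

\bibitem{SU} B. Stratmann and M. Urba\'nski, \emph{The box-counting dimension for geometrically finite Kleinian groups}, Fund. Math. \textbf{149} (1996), 83--93.

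\bibitem{Sul} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem{W1} T. Weisman, \emph{An extended definition of Anosov representation for relatively hyperbolic groups}, arXiv:2205.07183.

\bibitem{W2} T. Weisman, \emph{Examples of extended geometrically finite representations}, arXiv:2311.18653.

\bibitem{Wil} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{ZZ1} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

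\bibitem{ZZ2} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows II: examples}, arXiv:2207.14738.

\end{thebibliography}

\end{document}
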